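\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Toep}{\mathcal T}
\newcommand{\Comm}{\mathfrak C}
\newcommand{\Left}{\mathcal L}
\newcommand{\Inn}{\mathcal I}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
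\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Projections and $K$-theory of the Toeplitz algebra]
      {Projections and $K$-theory of the Toeplitz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B35; Secondary 46L80, 30J05, 30H35}
\keywords{Toeplitz algebra, projection, $K$-theory, model space,
interpolating Blaschke product, bounded mean oscillation}

\begin{document}

\begin{abstract}
We determine the projections in the $C^*$-algebra $\Toep$ generated by all
bounded Toeplitz operators on the Hardy space, answering a question of
Barr\'{\i}a and Halmos. Every projection in $\Toep$, or its complement, is
homotopic in $\Toep$ to the projection onto the model space of an
interpolating Blaschke product. The homotopy classes are classified by a
mean oscillation condition. The main step is that the inclusion
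$H^\infty\to\Toep$ is an isomorphism in $K$-theory, so that
\[
  K_0(\Toep)=\Z,\qquad K_1(\Toep)=\BMO_\R/L^\infty_\R .
\]
The second group is also the group of components of the invertible group
of $\Toep$. As a consequence, finite products of Toeplitz operators, with
no sums taken, are norm dense in $\Toep$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disc $\D$ and let $P$ be the
orthogonal projection of $L^2=L^2(\T)$ onto it. The Toeplitz operators
$T_f=PM_f|_{H^2}$, $f\in L^\infty$, generate the Toeplitz algebra
\[
  \Toep=C^*\{T_f:f\in L^\infty\}.
\]
Its commutator ideal $\Comm$ contains the compact operators and is the
kernel of the symbol homomorphism $\varsigma$, which is determined by
$\varsigma(T_f)=f$. Thus there is an exact sequence
\begin{equation}\label{eq:extension}
  0\longrightarrow\Comm\longrightarrow\Toep
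  \overset{\varsigma}{\longrightarrow}L^\infty\longrightarrow0;
\end{equation}
see \cite[Chapter 7]{Douglas}.

Barr\'{\i}a and Halmos \cite{BH} raised several questions about this
algebra. One of them, whether it contains the Ces\`aro operator, was
recently answered by Sang \cite{Sang} and, independently, by Bellavita and
Stylogiannis \cite{BS}. We consider their Question~19:
\begin{center}
  \emph{Which projections belong to $\Toep$?}
\end{center}
Only special cases have been treated \cite{DDGS,JM}, and the problem is
listed as unresolved in \cite{Sang}. For an inner function $\theta$, the
algebra contains the projection
\[
  P_\theta=I-T_\theta T_\theta^*\in\Comm
\]
onto the model space $H^2\ominus\theta H^2$. Our first theorem says that
these examples and their complements account for all projections, up to
inner automorphisms. Throughout, unimodular constants and finite Blaschke
products with simple zeros count as interpolating Blaschke products.

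\begin{theorem}[Barr\'{\i}a--Halmos projection problem]\label{thm:projections}
For an orthogonal projection $E$ on $H^2$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E\in\Toep$;
\item $E$ or $I-E$ equals $WP_bW^*$, where $b$ is an interpolating Blaschke
  product and $W$ lies in the identity component of the unitary group of
  $\Toep$;
\item $E$ or $I-E$ is a norm limit of orthogonal projections onto subspaces
  \[
    T_{f_1}T_{f_2}\cdots T_{f_k}(bH^2),
  \]
  where $b$ is an interpolating Blaschke product and the $T_{f_j}$ are
  invertible Toeplitz operators.
\end{enumerate}
In particular, the symbol of a projection in $\Toep$ is the constant $0$ or
the constant $1$.
\end{theorem}

\subsection{The classification of projections}
It remains to decide when two inner functions give equivalent projections.
Let $\mu_z$ be harmonic measure at $z\in\D$. For $g\in L^2$ put
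\[
  \osc_z g=\inf_{c\in\C}\|g-c\|_{L^2(\mu_z)} .
\]
Then $g\in\BMO$ exactly when $\sup_z\osc_zg<\infty$.

\begin{theorem}[Complete invariants]\label{thm:classification}
For inner functions $\theta$ and $\phi$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_\theta$ and $P_\phi$ are Murray--von Neumann equivalent in $\Toep$;
\item $P_\theta$ and $P_\phi$ are joined by a norm-continuous path of
  projections in $\Toep$;
\item there is a real function $\gamma\in\BMO$ such that
  $\phi=e^{i\gamma}\theta$ almost everywhere on $\T$ and
  \[
    \osc_z\gamma\longrightarrow0
    \quad\text{as}\quad \max\{|\theta(z)|,|\phi(z)|\}\longrightarrow1 .
  \]
\end{enumerate}
\end{theorem}

The limit means that for each $\eps>0$ there is $\delta>0$ such that
$\osc_z\gamma<\eps$ whenever the maximum exceeds $1-\delta$. For finite
Blaschke products, condition (iii) says that the degrees agree. Together,
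Theorems~\ref{thm:projections} and~\ref{thm:classification} list all
connected components of the set of projections in $\Toep$.

\subsection{The index theorem for the Toeplitz algebra}
Both theorems rest on a comparison of $\Toep$ with its commutative
subalgebra $\{T_h:h\in H^\infty\}$. We write $\BMO_\R$ and $\BMO_\Z$ for the
real-valued and the integer-valued functions in $\BMO$, and we use the same
subscripts for $L^\infty$. If $h$ is invertible in $H^\infty$, then
$\arg h=\im\log h$ belongs to $\BMO_\R$.

\begin{theorem}[$K$-theory and the invertible group]\label{thm:K}
The map $h\mapsto T_h$ induces isomorphisms of topological $K$-groups
$K_j(H^\infty)\to K_j(\Toep)$, $j=0,1$. Moreover,
\begin{align*}
  K_0(\Toep)&=\Z\,[I], & K_1(\Toep)&\cong\BMO_\R/L^\infty_\R,\\
  K_0(\Comm)&=0, & K_1(\Comm)&\cong\BMO_\Z/\Z .
\end{align*}
There is a surjective homomorphism
\[
  \Ind:GL(\Toep)\longrightarrow\BMO_\R/L^\infty_\R,\qquad
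  \Ind T_h=[\arg h]\quad\text{for } h\in GL(H^\infty),
\]
whose kernel is the identity component. Hence every invertible element of
$\Toep$ has the form $T_he^{A_1}\cdots e^{A_n}$ with $h\in GL(H^\infty)$ and
$A_j\in\Toep$.
\end{theorem}

For example, $T_h$ with $h(z)=(1-z)^i$ cannot be joined to $I$ through
invertible elements of $\Toep$. These results also show that the definition
of $\Toep$ needs neither sums nor linear combinations.

\begin{theorem}[Density of products]\label{thm:products}
The set of finite products $T_{f_1}T_{f_2}\cdots T_{f_k}$, $f_j\in L^\infty$,
is norm dense in $\Toep$. Every invertible element of $\Toep$ is a norm limit
of finite products of invertible Toeplitz operators.
\end{theorem}

Thus the Ces\`aro operator, which is not a finite sum of finite products of
Toeplitz operators \cite{BH}, is by \cite{BS,Sang} and
Theorem~\ref{thm:products} a limit of single products.

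\subsection{Overview of the argument}
The first part of the paper (Sections~\ref{sec:ideal}--\ref{sec:exp}) is
operator theory. After enlarging the matrix size, a path of left invertible
elements of $\Toep$ can be deformed to a path of block Toeplitz operators.
Nehari's theorem attaches to each of these a nonempty \emph{convex} set of
analytic symbols, and convexity allows a continuous choice. The stable rank
theorems for $H^\infty$ then reduce matrix symbols to scalar ones. For
invertible elements this computes the $K$-groups. For isometries it
identifies the cokernel with a model space.

The second part (Sections~\ref{sec:carleson}--\ref{sec:flow}) is function
theory. We convert the function $\gamma$ of Theorem~\ref{thm:classification}
into an integer flow from the zeros of one Blaschke product to the zeros of
the other. The flow lines may be arbitrarily long. We therefore borrow zeros
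from a common factor and place them at bounded intervals along the flow
lines. Each zero then has to move only a bounded hyperbolic distance, and
such a move preserves the class of the projection.

Sections~\ref{sec:proof-proj} and~\ref{sec:proof-class} combine the two parts.

\subsection{Relation with earlier results}
Dan, Ding, Guo and Sang \cite{DDGS} studied the projections that are products
of two Toeplitz operators, products of two Hankel operators, or
self-commutators of Toeplitz operators. Javed and Maji \cite{JM} treated
finite rank perturbations of Toeplitz operators. Theorem~\ref{thm:projections}
imposes no form on the projection. The $K$-theory of Toeplitz algebras is
classical for continuous symbols \cite{Blackadar} and has been computed for
symbols coming from ergodic flows \cite{MPX}. We know of no earlier
computation for $L^\infty$ symbols. Theorem~\ref{thm:products} can be compared
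with the theorem of Ye and Lim \cite{YL} that every finite square matrix is a
product of Toeplitz matrices; the proofs are unrelated.

Several ingredients come from elsewhere. The linearization in
Section~\ref{sec:deformation} is the device used by Atiyah and Bott \cite{AB}
and in the Gohberg--Krupnik theory \cite{Krupnik}. Lemma~\ref{lem:sectorial}
is a form of the Widom--Devinatz criterion, whose matrix version goes back to
Pousson \cite{Pousson} and Rabindranathan \cite{Rabin}. We rely on theorems of
Treil \cite{Treil} and Su\'arez \cite{Suarez} about $H^\infty$, and on the
theorem of Nicolau and Su\'arez \cite{NS} about paths of inner-related
functions. The paper \cite{NS} also describes the components of the set of
Carleson--Newman products with invertible factors, and it is the closest
predecessor of our second part. The passage from a flow to a bounded matching
follows an idea of Whyte \cite{Whyte}. Lemma~\ref{lem:selection}(c) is the
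selector argument of Bownik and Londner \cite{BL}, based on \cite{MSS}.

\part{The Toeplitz algebra and its analytic subalgebra}

\section{The commutator ideal and its projections}\label{sec:ideal}

For projections in $M_n(\Toep)$ we write $E\sim F$ if $V^*V=E$ and $VV^*=F$
for some $V\in M_n(\Toep)$. Two projections are \emph{homotopic} if they are
joined by a norm-continuous path of projections. Projections at distance less
than $1$ are homotopic. Homotopic projections are conjugate by a unitary in
the identity component, and hence equivalent. For these facts, and for the
$K$-theory of Banach algebras, see \cite{Blackadar}.

We let $M_n(\Toep)$ act on $(H^2)^n$, and we denote by $T_F$ the block Toeplitz
operator with symbol $F\in M_n(L^\infty)$. Put
\[
  \Left_n=\{A\in M_n(\Toep):A\text{ is bounded below}\},\qquad
  \Inn_n=M_n(H^\infty)\cap GL_n(L^\infty).
\]
These are open subsets of $M_n(\Toep)$ and $M_n(H^\infty)$, respectively. The
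set $\Inn=\Inn_1$ consists of the products $h\theta$ with $\theta$ inner and
$h\in GL(H^\infty)$. For $A\in\Left_n$, the projection onto the cokernel,
\begin{equation}\label{eq:coker}
  q(A)=I-A(A^*A)^{-1}A^*\in M_n(\Toep),
\end{equation}
depends continuously on $A$, and $q(T_{h\theta})=P_\theta$. In particular, a
path in $\Left_n$ that contains one invertible element consists of invertible
elements. Note also that $T_G$, $G\in\Inn_n$, is invertible exactly when
$G\in GL_n(H^\infty)$.

In limits over inner functions $\psi$, these are directed by divisibility.

\begin{lemma}[Approximate unit]\label{lem:unit}
If $Q\in\Comm$, then $\lim_\psi\|QT_\psi\|=0$. Hence $(P_\psi)$ is an
approximate unit for $\Comm$.
\end{lemma}

\begin{proof}
By the Douglas--Rudin theorem, the functions $\overline u g$, with $u$ inner
and $g\in H^\infty$, are dense in $L^\infty$ \cite[Chapter V]{Garnett}. Let
$A=T_{f_1}\cdots T_{f_k}$ with $f_j=\overline{u_j}g_j$. If $u_1\cdots u_k$
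divides $\psi$, then $AT_\psi=T_{f_1\cdots f_k\psi}=T_{\varsigma(A)}T_\psi$.
By linearity and density, $\|(A-T_{\varsigma(A)})T_\psi\|\to0$ for every
$A\in\Toep$. Finally, $Q-QP_\psi=QT_\psi T_\psi^*$, and $\Comm$ is
self-adjoint.
\end{proof}

\begin{lemma}[Equivalence and homotopy]\label{lem:homotopy}
Equivalent projections $E,F\in\Comm$ are homotopic in $\Toep$.
\end{lemma}

\begin{proof}
Choose $\psi$ with $\|ET_\psi\|<1$ and $\|FT_\psi\|<1$, and put
$E'=T_\psi ET_\psi^*$. Then $E'\sim E\sim F$ and $\|EE'\|,\|FE'\|<1$. Let
$V^*V=E$ and $VV^*=E'$, so that $\|EV\|\le\|EE'\|<1$. For $0\le t\le\pi/2$,
the operator $V_t=E\cos t+V\sin t$ satisfies
\[
  V_t=V_tE,\qquad V_t^*V_t\ge(1-\|EV\|)E .
\]
Taking the inverse in $E\Toep E$, the projections
$V_t(V_t^*V_t)^{-1}V_t^*$ form a path from $E$ to $E'$. The same argument
joins $F$ to $E'$.
\end{proof}

\section{Linearization and the analytic deformation}\label{sec:deformation}

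For $F\in M_n(L^\infty)$ we write $\re F\gg0$ if $F+F^*\ge\delta I$ almost
everywhere for some $\delta>0$. In that case $F$ and $T_F$ are invertible.

\begin{lemma}[Sectorial criterion]\label{lem:sectorial}
Let $F\in M_n(L^\infty)$. Then $T_F\in\Left_n$ if and only if
$\re(G^*F)\gg0$ for some $G\in M_n(H^\infty)$. Every such $G$ lies in $\Inn_n$.
\end{lemma}

\begin{proof}
If $G$ exists, then $T_G^*T_F=T_{G^*F}$ is invertible, so $T_F\in\Left_n$.
Since $G^*F$ is invertible in $M_n(L^\infty)$, so is $G$.

Conversely, let $\|T_Ff\|\ge c\|f\|$ on $(H^2)^n$. Then $\|Ff\|\ge c\|f\|$ on
every $\overline z^{\,k}(H^2)^n$, and so $F^*F\ge c^2I$ almost everywhere. The
Wiener--Masani factorization gives $F=UO$, with $U$ unitary-valued and
$O\in GL_n(H^\infty)$. The operator $T_U=T_FT_{O^{-1}}$ is bounded below, so
the Hankel operator $H_U=(I-P)M_U$ on $(H^2)^n$ has norm less than $1$. By the
matrix Nehari theorem, $\|H_U\|$ is the distance from $U$ to $M_n(H^\infty)$
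\cite[Chapter 2]{Peller}. Choose $K\in M_n(H^\infty)$ with $\|U-K\|_\infty<1$.
Then $\re(K^*U)\gg0$, and $G=KO$ satisfies
$\re(G^*F)=O^*\re(K^*U)O\gg0$.
\end{proof}

\begin{theorem}[Analytic deformation]\label{thm:deformation}
Let $A:[0,1]\to\Left_n$ be continuous and let $Y\subset\{0,1\}$. Suppose that
$A(y)\in\{T_G:G\in\Inn_n\}$ for $y\in Y$. Then, for some $m$, the path
$A\oplus I_m$ is homotopic in $\Left_{n+m}$, relative to $Y$, to a path
$t\mapsto T_{G(t)}$ with $G:[0,1]\to\Inn_{n+m}$ continuous.
\end{theorem}

\begin{proof}
\emph{Step 1: linearization.} Put $F(t)=\varsigma(A(t))$. The path
$A(t)-T_{F(t)}$ vanishes on $Y$. Using a partition of unity, we can approximate
it uniformly by finite sums of terms
\begin{equation}\label{eq:term}
  \lambda(t)\,T_{F_1}\cdots T_{F_k},
\end{equation}
where the $F_i$ are matrix symbols independent of $t$, and $\lambda\ge0$ is
continuous and vanishes on $Y$. Since $\Left_n$ is open, a linear homotopy
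lets us assume that $A(t)-T_{F(t)}$ is such a sum.

Suppose that one of the terms has length $k\ge2$. Write it as $\lambda XZ$,
with $X=T_{F_1}$ and $Z=T_{F_2}\cdots T_{F_k}$. For $0\le s\le1$,
\[
  \begin{pmatrix}I&-s\sqrt\lambda\,X\\0&I\end{pmatrix}
  \begin{pmatrix}A&0\\0&I\end{pmatrix}
  \begin{pmatrix}I&0\\s\sqrt\lambda\,Z&I\end{pmatrix}
  =\begin{pmatrix}A-s^2\lambda XZ&-s\sqrt\lambda\,X\\
                  s\sqrt\lambda\,Z&I\end{pmatrix}.
\]
The outer factors are invertible and equal the identity on $Y$. So this is a
homotopy in $\Left_{2n}$, relative to $Y$, that starts at $A\oplus I$. At
$s=1$ the chosen term has been replaced by two terms of the form
\eqref{eq:term}, of lengths $1$ and $k-1$. The other terms keep their lengths.
Hence the sum of the numbers $k-1$ over all terms has dropped by one. After
finitely many steps we reach a path of block Toeplitz operators. We denote it
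again by $T_{F(t)}$, and its size by $N$. It satisfies $F(y)\in\Inn_N$ for
$y\in Y$.

\emph{Step 2: continuous selection.} For each $t$, the set
\[
  \{G\in M_N(H^\infty):\re(G^*F(t))\gg0\}
\]
is convex, and it is nonempty by Lemma~\ref{lem:sectorial}. It contains $F(t)$
when $t\in Y$. A matrix $G$ that belongs to it for one value of $t$ does so for
all nearby values. A partition of unity therefore gives a continuous
$G:[0,1]\to\Inn_N$ with $\re(G(t)^*F(t))\gg0$ for all $t$ and with $G=F$ on
$Y$. Put $F_s=(1-s)F+sG$. Then
\[
  \re(G^*F_s)=(1-s)\re(G^*F)+sG^*G\gg0 .
\]
By Lemma~\ref{lem:sectorial}, $T_{F_s(t)}\in\Left_N$ for all $s$ and $t$. This
is the remaining homotopy.
\end{proof}

To pass to scalar symbols we use two theorems about $H^\infty$. Call a pair
$(f,g)$ \emph{unimodular} if $fH^\infty+gH^\infty=H^\infty$. Su\'arez
\cite{Suarez} proved that unimodular pairs are dense in
$H^\infty\times H^\infty$. Treil \cite{Treil} proved that for every unimodular
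pair there is $u\in H^\infty$ such that $f+ug$ is invertible in $H^\infty$.

\begin{lemma}[Scalar reduction]\label{lem:scalar}
Every $G\in\Inn_n$ is joined in $\Inn_n$ to $(\det G)\oplus I_{n-1}$.
\end{lemma}

\begin{proof}
Elementary matrices are joined to the identity in $GL_n(H^\infty)$, so
elementary row and column operations preserve the components of $\Inn_n$. Let
$n\ge2$. After a small perturbation, the pair $(g_{nn},g_{n-1,n})$ of entries
of $G$ is unimodular. After one row operation, $g_{nn}=h$ is invertible in
$H^\infty$. Further operations give a matrix $G'\oplus h$. Since
$\operatorname{diag}(h,h^{-1})$ is a product of elementary matrices, we may
take $h=1$. By induction, $G$ is joined to some $g\oplus I_{n-1}$. The
determinant of this path joins $\det G$ to $g$ in $\Inn$.
\end{proof}

\begin{corollary}\label{cor:scalar}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A\in\Left_n$, then for some $m$ and some $f\in\Inn$ the operator
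  $A\oplus I_m$ is joined in $\Left_{n+m}$ to $T_f\oplus I_{n+m-1}$.
\item If $f_0,f_1\in\Inn$, and $T_{f_0}\oplus I_{n-1}$ and
  $T_{f_1}\oplus I_{n-1}$ are joined in $\Left_n$, then $f_0$ and $f_1$ are
  joined in $\Inn$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:deformation} to a constant path with
$Y=\varnothing$, and then use Lemma~\ref{lem:scalar}. For (b), apply the
theorem with $Y=\{0,1\}$ and take determinants.
\end{proof}

\section{The $K$-groups and the invertible group}\label{sec:K}

This section proves Theorem~\ref{thm:K}. For a unital Banach algebra
$\mathcal A$ one has $K_1(\mathcal A)=\varinjlim\pi_0(GL_n(\mathcal A))$. Bott
periodicity gives a natural isomorphism
$K_0(\mathcal A)\cong\varinjlim\pi_1(GL_n(\mathcal A))$. We also recall that
$K_0(L^\infty)=L^\infty_\Z$, by the pointwise rank, and that
$K_1(L^\infty)=0$.

\begin{proposition}[The $K$-groups of $\Toep$]\label{prop:KT}
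The inclusion $H^\infty\to\Toep$ induces isomorphisms on $K_0$ and $K_1$. The
group $K_0(\Toep)$ is infinite cyclic with generator $[I]$, and
$[T_h]\mapsto[\arg h]$ is an isomorphism of $K_1(\Toep)$ onto
$\BMO_\R/L^\infty_\R$.
\end{proposition}

\begin{proof}
By the remarks after \eqref{eq:coker}, the homotopies of
Theorem~\ref{thm:deformation} take invertible operators to invertible
operators, and the resulting symbols are then invertible over $H^\infty$.
Applying the theorem to constant paths, to paths with analytic endpoints, and
to loops based at $I$, we see that the induced map is bijective on $K_1$ and
surjective on $K_0$.

Let $E\in M_n(H^\infty)$ be idempotent. By the Beurling--Lax theorem,
$E(H^2)^n=\Theta(H^2)^k$ for an inner $n\times k$ matrix function $\Theta$.
Intersecting with $(L^\infty)^n$ shows that $E(H^\infty)^n=\Theta(H^\infty)^k$
is a free module. So $K_0(H^\infty)$ is generated by $[1]$. The class $[I]$ has
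infinite order, because its image in $K_0(L^\infty)$ does. This proves the
statements about $K_0$.

By Lemma~\ref{lem:scalar}, the determinant identifies $K_1(H^\infty)$ with the
quotient $GL(H^\infty)/\exp H^\infty$. The invertible functions are the
$h=c\,e^{v+i\widetilde v}$ with $|c|=1$ and $v\in L^\infty_\R$, where
$\widetilde v$ is the conjugate function. Such an $h$ lies in $\exp H^\infty$
exactly when $\widetilde v$ is bounded. By Fefferman's theorem,
$\BMO_\R=L^\infty_\R+\widetilde{L^\infty_\R}$ \cite[Chapter VI]{Garnett}. Hence
$h\mapsto[\arg h]$ maps the quotient isomorphically onto
$\BMO_\R/L^\infty_\R$.
\end{proof}

We define $\Ind$ as the composition
$GL(\Toep)\to K_1(\Toep)\to\BMO_\R/L^\infty_\R$. It is surjective.

\begin{proposition}[The $K$-groups of $\Comm$]\label{prop:KC}
We have $K_0(\Comm)=0$ and $K_1(\Comm)\cong\BMO_\Z/\Z$. The kernel of
$K_1(\Comm)\to K_1(\Toep)$ consists of the classes $[e^{2\pi iT_m}]$,
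$m\in L^\infty_\Z$.
\end{proposition}

\begin{proof}
The map $K_0(\Toep)\to L^\infty_\Z$ is injective with range the constants. So
the six-term sequence of \eqref{eq:extension} gives $K_0(\Comm)=0$ and an exact
sequence
\begin{equation}\label{eq:six}
  0\longrightarrow L^\infty_\Z/\Z\overset{\partial}{\longrightarrow}
  K_1(\Comm)\longrightarrow\BMO_\R/L^\infty_\R\longrightarrow0 .
\end{equation}
We choose the sign of $\partial$ so that $\partial\chi=[e^{2\pi iT_\chi}]$ for
characteristic functions $\chi$.

Let $m\in\BMO_\Z$. By Fefferman's theorem, $2\pi im=k-g$, where $g\in L^\infty$
and $k\in H^2$ has bounded real part. Since $e^k=e^g$, the operator
$U(k,g)=T_{e^k}e^{-T_g}$ is an invertible element of $I+\Comm$. Any other choice
has the form $(k+u,g+u)$ with $u\in H^\infty$, and $U(k+tu,g+tu)$ is a path of
invertible elements of $I+\Comm$. So $\Phi(m)=[U(k,g)]\in K_1(\Comm)$ is well
defined. The operator $U(k_1+k_2,g_1+g_2)$ is the value at $t=1$ of the path
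\[
  U(k_1,g_1)\cdot e^{tT_{g_1}}U(k_2,g_2)e^{-tT_{g_1}}\cdot
  e^{tT_{g_1}}e^{tT_{g_2}}e^{-tT_{g_1+g_2}}
\]
in $I+\Comm$. Hence $\Phi$ is additive.

For bounded $m$ we may take $k=0$, which gives $\Phi(m)=[e^{2\pi iT_m}]$.
Characteristic functions generate $L^\infty_\Z$, so $\Phi=\partial$ on that
group. In general the image of $\Phi(m)$ in $\BMO_\R/L^\infty_\R$ is
$[\im k]=[2\pi m]$. By rounding, the map $m\mapsto[2\pi m]$ from $\BMO_\Z$ is
onto, and its kernel is $L^\infty_\Z$. Comparison with \eqref{eq:six} shows that
$\Phi$ is surjective with kernel $\Z$.
\end{proof}

The next step removes the stabilization. Fix an inner function $\psi$ and put
$p=P_\psi$. For $x\in p\Toep p$ and $i,j\ge0$, define
\begin{equation}\label{eq:units}
  e_{ij}(x)=T_\psi^{\,i}\,x\,T_\psi^{*j}.
\end{equation}
Since $pT_\psi=0$, we have $e_{ij}(x)e_{kl}(y)=\delta_{jk}\,e_{il}(xy)$.

\begin{proposition}[Components of the invertible group]\label{prop:components}
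If $A\in GL(\Toep)$ and $\Ind A=0$, then $A$ is joined to $I$ in $GL(\Toep)$.
\end{proposition}

\begin{proof}
Multiplication by an exponential changes neither the hypothesis nor the
conclusion. Write $\varsigma(A)=e^g$ with $g\in L^\infty$. Replacing $A$ by
$Ae^{-T_g}$, we may assume that $A\in I+\Comm$. By Proposition~\ref{prop:KC},
after multiplying by some $e^{2\pi iT_m}$ we may also assume that $[A]=0$ in
$K_1(\Comm)$. So there is a path of invertible matrices $I+X_t$, with
$X_t\in M_n(\Comm)$, $X_0=(A-I)\oplus0$ and $X_1=0$.

By Lemma~\ref{lem:unit} and compactness, we can choose $p=P_\psi$ so that the
entrywise compression $pX_tp$ is uniformly as close to $X_t$ as we wish. Then
$I+pX_tp$ is invertible for all $t$, and $A$ is joined to $I+p(A-I)p$ in
$GL(\Toep)$. The map
\[
  \Psi:M_n(p\Toep p)\longrightarrow\Toep,\qquad
  \Psi\bigl((x_{ij})\bigr)=\sum_{i,j=0}^{n-1}e_{ij}(x_{ij}),
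\]
is a $*$-homomorphism. Hence $I+\Psi(pX_tp)$ is a path in $GL(\Toep)$ from
$I+p(A-I)p$ to $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Combine Propositions~\ref{prop:KT}--\ref{prop:components} with the fact that
the identity component of $GL(\Toep)$ consists of the finite products of
exponentials.
\end{proof}

\section{Exponentials and products of Toeplitz operators}\label{sec:exp}

Let $\mathcal G$ be the norm closure of the set of finite products of
invertible Toeplitz operators. It is a closed multiplicative semigroup in
$\Toep$.

\begin{proposition}[Invertible elements as limits of products]\label{prop:G}
We have $GL(\Toep)\subset\mathcal G$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:K}, it suffices to show that
\[
  \Lie=\{X\in\Toep:e^{\lambda X}\in\mathcal G\text{ for all }\lambda\in\C\}
\]
is all of $\Toep$. The Lie product formulas
\[
  e^{X+Y}=\lim_{n}\bigl(e^{X/n}e^{Y/n}\bigr)^n,\qquad
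  e^{[X,Y]}=\lim_{n}\bigl(e^{X/n}e^{Y/n}e^{-X/n}e^{-Y/n}\bigr)^{n^2}
\]
show that $\Lie$ is a closed complex Lie algebra. It contains every Toeplitz
operator, because $e^{T_f}=\lim_n(T_{1+f/n})^n$. It therefore contains
$P_\psi=[T_\psi^*,T_\psi]$ for every inner $\psi$. We must show that it contains
$\Comm$.

Fix $\psi$ and use the notation \eqref{eq:units}. The projections
$p_i=e_{ii}(p)=P_{\psi^{i+1}}-P_{\psi^i}$ are mutually orthogonal and lie in
$\Lie$. For $X\in\Lie$ and $i\ne j$,
\begin{align*}
  -[p_i,[p_j,X]]&=p_iXp_j+p_jXp_i,\\
  [p_i,\;p_iXp_j+p_jXp_i]&=p_iXp_j-p_jXp_i .
\end{align*}
Hence $p_iXp_j\in\Lie$. Taking $X$ with symbol $f\psi^i\overline\psi{}^{\,j}$
and Toeplitz, we obtain $e_{ij}(pT_fp)\in\Lie$ for all $f\in L^\infty$ and all
$i\ne j$. For distinct $i,j,k$ we have $[e_{ik}(x),e_{kj}(y)]=e_{ij}(xy)$. So
$e_{ij}(x)\in\Lie$ for all $i\ne j$ and all $x$ in the algebra
$\mathcal B_\psi$ generated by the operators $pT_fp$. For such $x$,
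\[
  x-\frac1n\sum_{j=1}^ne_{jj}(x)
  =\frac1n\sum_{j=1}^n[e_{0j}(x),e_{j0}(p)]\in\Lie .
\]
The average on the left has norm $\|x\|/n$. Letting $n\to\infty$ gives
$\mathcal B_\psi\subset\Lie$.

If $\theta$ divides $\psi$, then
$P_\theta=p-(pT_\theta p)(pT_{\overline\theta}\,p)\in\mathcal B_\psi$, because
the range of $p$ is invariant under $T_{\overline\theta}$. By
Lemma~\ref{lem:unit},
\[
  T_{f_1}\cdots T_{f_k}P_\theta
  =\lim_\psi\,(P_\psi T_{f_1}P_\psi)\cdots(P_\psi T_{f_k}P_\psi)P_\theta\in\Lie .
\]
Thus $\Toep P_\theta\subset\Lie$ for every inner $\theta$. A second application
of Lemma~\ref{lem:unit} gives $\Comm\subset\Lie$.
\end{proof}

\part{Model space projections}

\section{Carleson families and elementary equivalences}\label{sec:carleson}

For inner functions we write $\theta\approx\phi$ if $P_\theta\sim P_\phi$ in
$\Toep$. This section collects the basic moves that preserve the relation
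$\approx$, and proves the necessity of condition (iii) in
Theorem~\ref{thm:classification}.

Let $k_z$ be the normalized Szeg\H o kernel and put
\[
  \rho(z,w)=\Bigl|\frac{z-w}{1-\overline wz}\Bigr|,\qquad
  \omega(z,w)=1-\rho(z,w)^2=|\langle k_z,k_w\rangle|^2 .
\]
A countable family $(z_j)$ in $\D$, with repetitions allowed, is a
\emph{Carleson family} if $\sum_j(1-|z_j|)\delta_{z_j}$ is a Carleson measure.
This is equivalent to $\sup_z\sum_j\omega(z,z_j)<\infty$, and also to a Bessel
inequality $\sum_j|\langle f,k_{z_j}\rangle|^2\le M\|f\|^2$ on $H^2$. The
property survives moving all points by a bounded hyperbolic distance. A
\emph{Carleson--Newman product} is a Blaschke product whose zeros form a
Carleson family. It is interpolating if the zeros are also hyperbolically
separated. See \cite{Garnett} for these facts.

Call $(z_j)$ \emph{$\eta$-sparse} if $\sum_{j\ne i}\omega(z_i,z_j)\le\eta$ for
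every $i$. Then $\prod_{j\ne i}\rho(z_i,z_j)^2\ge1-\eta$. By Earl's theorem
\cite{Earl}, a sequence with $\prod_{j\ne i}\rho(z_i,z_j)\ge\delta>0$ for all
$i$ has $H^\infty$ interpolation constant at most
$(1+\sqrt{1-\delta^2})^2/\delta^2$. So for each $r<1$ we can fix
$\eta(r)\in(0,1)$ with the following property:
\begin{equation}\label{eq:earl}
  \parbox{0.8\textwidth}{on an $\eta(r)$-sparse family, any values of modulus
  at most $r$ are interpolated by some $k\in H^\infty$ with $\|k\|_\infty<1$.}
\end{equation}

\begin{lemma}[Sparse selections]\label{lem:selection}
Let $(z_j)$ be a Carleson family and let $0<\eta<1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(z_j')$ is a Carleson family with the same index set, then the index
  set splits into finitely many parts on each of which both families are
  $\eta$-sparse.
\item There is an $\eta$-sparse subfamily whose Blaschke product $\psi$
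  satisfies $\sup_j|\psi(z_j)|<1$.
\item There is an integer $R$ such that, from any collection of disjoint
  $R$-element sets of indices, one index can be chosen in each set so that the
  chosen points are $\eta$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega_{ij}=\omega(z_i,z_j)$. We first treat finitely many indices, or in
(c) finitely many sets.

(a) Let $w_{ij}=\omega_{ij}+\omega(z_i',z_j')$, so that $\sum_jw_{ij}\le C$.
Colour the indices with $L$ colours so as to minimize the sum of $w_{ij}$ over
the monochromatic pairs. Recolouring one index $i$ cannot lower this sum.
Hence the sum of $w_{ij}$ over the other indices $j$ of the same colour as $i$
is at most $C/L$. Take $L\ge C/\eta$.

(b) Choose a set $S$ of indices that minimizes
$\sum_{\{i,j\}\subset S,\,i\ne j}\omega_{ij}-\eta|S|$. Removing or adding one
index shows that
\[
  \sum_{j\in S\setminus\{i\}}\omega_{ij}\le\eta\quad(i\in S),\qquad
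  \sum_{j\in S}\omega_{ij}\ge\eta\quad(i\notin S).
\]
The second inequality gives
$|\psi(z_i)|^2=\prod_{j\in S}(1-\omega_{ij})\le e^{-\eta}$ for $i\notin S$.

(c) We use the theorem of Marcus, Spielman and Srivastava
\cite[Theorem 1.4]{MSS}. Let $v_1,\dots,v_m$ be independent, finitely supported
random vectors in $\C^d$, with $\sum\mathbb E\,v_iv_i^*\le I$ and
$\mathbb E\|v_i\|^2\le\eps$. Then $\|\sum v_iv_i^*\|\le(1+\sqrt\eps)^2$ with
positive probability. (The theorem is stated with equality in the first
hypothesis; one adds short deterministic vectors.) For each of the given sets
take the vector $\sqrt{R/M}\,k_{z_j}$, with $j$ uniformly distributed in that
set, and let $\eps=R/M$. We obtain a selection whose kernels have Bessel bound
$(1+\sqrt{M/R})^2$. Testing on a selected kernel $k_{z_i}$ gives
$\sum_{j\ne i}\omega_{ij}\le(1+\sqrt{M/R})^2-1$, the sum being over the selected
indices. This is at most $\eta$ for large $R$.

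The general case follows by a diagonal argument. For each fixed $i$ the sums
pass to the limit by dominated convergence.
\end{proof}

\begin{lemma}[Elementary equivalences]\label{lem:moves}
Let $\theta,\phi,\psi$ be inner.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\theta\approx\phi$, then $\psi\theta\approx\psi\phi$.
\item Functions joined in $\Inn$ have equivalent inner factors.
\item If the Blaschke product $b$ has $\eta(r)$-sparse zeros and $|\phi|\le r$
  at these zeros, then $\phi\approx b\phi'$ for some inner $\phi'$.
\item If $b$ and $b'$ are Carleson--Newman products whose zeros can be listed
  so that $\sup_j\rho(z_j,z_j')<1$, then $b\approx b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the orthogonal decomposition
$P_{\psi\theta}=P_\psi+T_\psi P_\theta T_\psi^*$. Part (b) follows from the
continuity of \eqref{eq:coker}.

For (c), use \eqref{eq:earl} to find $k$ with $\|k\|_\infty<1$ and $k=\phi$ at
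the zeros of $b$. The path $\phi-tk$ lies in $\Inn$, and $b$ divides $\phi-k$.
Now apply (b).

For (d), let $r=\sup_j\rho(z_j,z_j')$. By (a) and Lemma~\ref{lem:selection}(a),
we may assume that both zero families are $\eta(r)$-sparse. Since
$|b'(z_j)|\le r$, there is $k$ with $\|k\|_\infty<1$ and $b'-k\in bH^\infty$.
Hence
\[
  \|P_b(I-P_{b'})\|=\|P_bT_{b'}\|=\|P_bT_k\|<1 .
\]
By symmetry, $\|P_{b'}(I-P_b)\|<1$. The larger of these two norms equals
$\|P_b-P_{b'}\|$, so $P_b\sim P_{b'}$.
\end{proof}

The \emph{dyadic vertices} are the points
\[
  v(n,x)=(1-2^{-n})e^{2\pi ix},\qquad n\ge1,\quad x\in2^{-n}\Z/\Z,
\]
and $n$ is the \emph{level} of $v(n,x)$. They are hyperbolically separated,
and every point of $\D$ lies within a fixed hyperbolic distance of one of them.

\begin{proposition}[Blaschke representatives]\label{prop:representatives}
Every inner function is equivalent, under $\approx$, to a Carleson--Newman
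product with zeros at dyadic vertices, and also to an interpolating Blaschke
product.
\end{proposition}

\begin{proof}
The main theorem of Nicolau and Su\'arez \cite{NS} states that every inner
function is joined in $\Inn$ to a function $hb$, where $h\in GL(H^\infty)$ and
$b$ is a Carleson--Newman product. By Lemma~\ref{lem:moves}(b) it is equivalent
to $b$. By Lemma~\ref{lem:moves}(d) we may move each zero of $b$ to a nearest
dyadic vertex. The multiplicities are then bounded. Spreading the zeros at each
vertex over a small hyperbolic disc of fixed radius makes the family separated.
\end{proof}

Write $\theta\equiv\phi$ if condition (iii) of Theorem~\ref{thm:classification}
holds. Write $\phi\prec\theta$ if $|\phi(z)|\to1$ as $|\theta(z)|\to1$. For inner
$\theta$, real $\gamma$, and unimodular $u,u'$, we have
\begin{gather*}
  \osc_z\theta=(1-|\theta(z)|^2)^{1/2},\qquad
  \osc_ze^{i\gamma}\le\osc_z\gamma,\\
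  \osc_z(uu')\le\osc_zu+\osc_zu' .
\end{gather*}
So $\theta\equiv\phi$ implies both $\phi\prec\theta$ and $\theta\prec\phi$. It
follows that $\equiv$ is an equivalence relation.

\begin{proposition}[Necessity]\label{prop:necessity}
If $\theta\approx\phi$, then $\theta\equiv\phi$.
\end{proposition}

\begin{proof}
Let $V^*V=P_\theta$ and $VV^*=P_\phi$. Then $W=T_\phi T_\theta^*+V$ is a unitary
in $\Toep$, and $WT_\theta=T_\phi$. By Corollary~\ref{cor:scalar}(a),
$W\oplus I$ is joined through invertible matrices to $T_h\oplus I$ for some
$h\in GL(H^\infty)$. Multiply this path on the right by $T_\theta\oplus I$. By
Corollary~\ref{cor:scalar}(b), $\phi$ is joined to $h\theta$ in $\Inn$.

We subdivide this path and use transitivity. It is then enough to prove
$\theta\equiv\phi$ when $f_0=h_0\theta$ and $f_1=h_1\phi$ in $\Inn$ satisfy
$\|f_1/f_0-1\|_\infty<1$ and $\|f_0/f_1-1\|_\infty<1$. Let $g$ be the principal
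logarithm of $f_1/f_0$ on $\T$, and let $k$ be an analytic logarithm of
$h_1/h_0$. These functions have the same real part. So $g-k=i\gamma$ with
$\gamma\in\BMO_\R$, and $\phi=e^{i\gamma}\theta$.

Since $f_1/f_0\in\overline\theta H^\infty$, the logarithmic series shows that
$g$ is a uniform limit of functions $\overline\theta{}^{\,m}u$ with
$u\in H^\infty$. For each of these,
\[
  \bigl\|\overline\theta{}^{\,m}u-\overline{\theta(z)}{}^{\,m}u\bigr\|_{L^2(\mu_z)}
  \le\|u\|_\infty\bigl(1-|\theta(z)|^{2m}\bigr)^{1/2}.
\]
Hence the distance from $\gamma$ to $H^2$ in $L^2(\mu_z)$ tends to $0$ as
$|\theta(z)|\to1$. Because $\gamma$ is real, this distance equals
$2^{-1/2}\osc_z\gamma$. Interchanging $f_0$ and $f_1$ gives the same conclusion
as $|\phi(z)|\to1$.
\end{proof}

\section{The dyadic flow and cancellation}\label{sec:flow}

Throughout this section we make the following assumptions.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
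\item $\theta$ and $\phi$ are Carleson--Newman products with zeros at dyadic
  vertices, and $\phi=e^{i\gamma}\theta$ with $\gamma\in\BMO_\R$.
\item $\psi$ is a nonconstant inner function. As $|\psi(z)|\to1$, we have
  $|\theta(z)\phi(z)|\to1$ and $\osc_z\gamma\to0$.
\end{enumerate}
Our aim is to prove that $\psi\theta\approx\psi\phi$. Constants may depend on
these functions.

We identify $\T$ with $\R/\Z$ through $\zeta=e^{2\pi ix}$. For a vertex
$v=v(n,x)$, consider the open arcs
\begin{gather*}
  J_-(v)=(x-2^{-n},x),\qquad J_+(v)=(x,x+2^{-n}),\\
  \Delta_v=(x-2^{-n},x+2^{-n}).
\end{gather*}
List the zeros of $\theta$ and of $\phi$ together as $(z_j)$, with signs
$\eps_j=1$ for zeros of $\phi$ and $\eps_j=-1$ for zeros of $\theta$. Let $N(v)$
be the sum of $\eps_j$ over the zeros that lie on the radius through $v$ and
have level at most $n$.

\begin{lemma}[The integer-valued function]\label{lem:integer}
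There is an integer-valued $m\in L^2$ such that the numbers
\[
  \kappa(v)=\inf_{c\in\R}\frac1{|\Delta_v|}\int_{\Delta_v}
  \bigl|m+N(v)\mathbf 1_{J_+(v)}-c\bigr|\,dx
\]
are bounded and tend to $0$ as $|\psi(v)|\to1$.
\end{lemma}

\begin{proof}
For $z\ne0$ put $z^*=z/|z|$. Let $2\pi a_z$ be the principal argument on $\T$ of
the Blaschke factor $\overline{z^*}(z-\zeta)/(1-\overline z\zeta)$. The function
$a_z$ has a jump of $-1$ at $z^*$. Elsewhere its derivative with respect to $x$
is $(1-|z|^2)/|\zeta-z|^2$. Explicitly,
\begin{align*}
  a_z(\zeta)
  &=\frac1\pi\im\bigl[\log(1-\overline{z^*}\zeta)-\log(1-\overline z\zeta)\bigr]\\
  &=-\frac1\pi\im\int_{|z|}^1
    \frac{\overline{z^*}\zeta}{1-t\,\overline{z^*}\zeta}\,dt .
\end{align*}

We claim that, for every finite set $S$ of indices,
\begin{equation}\label{eq:L2}
  \Bigl\|\sum_{j\in S}\eps_ja_{z_j}\Bigr\|_2
  \le C\Bigl(\sum_{j\in S}(1-|z_j|)\Bigr)^{1/2}.
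\end{equation}
Let $g$ be real with $\|g\|_2\le1$, and put $f=P(\overline\zeta g)\in H^2$. The
formula for $a_z$ gives
\[
  \Bigl|\int_\T a_{z_j}g\,dx\Bigr|
  \le\frac{1-|z_j|}{\pi}\int_0^1|f(z_{j,s})|\,ds,\qquad
  z_{j,s}=\bigl(1-s(1-|z_j|)\bigr)z_j^* .
\]
If $z_{j,s}$ lies in a Carleson box of side $\ell$, then $z_j$ lies in a box of
side $\ell/s$ over the same place. So the measure
$\sum_j(1-|z_j|)\delta_{z_{j,s}}$ has Carleson norm at most $C/s$. Carleson's
embedding theorem and the Cauchy--Schwarz inequality give
\[
  \sum_{j\in S}(1-|z_j|)\,|f(z_{j,s})|
  \le Cs^{-1/2}\Bigl(\sum_{j\in S}(1-|z_j|)\Bigr)^{1/2}.
\]
Integration in $s$ proves \eqref{eq:L2}.

Thus $\alpha=\sum_j\eps_ja_{z_j}$ converges in $L^2$. The partial products of a
Blaschke product also converge in $L^2$, so $e^{2\pi i\alpha}$ is a constant
multiple of $\phi/\theta$. After adding a constant to $\gamma$, the function
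\[
  m=\alpha-\gamma/2\pi
\]
is integer-valued.

Fix $v=v(n,x)$. Put $\ell=2^{-n}$ and $\sigma(v)=\sum_j\omega(v,z_j)$. Call
$z_j$ \emph{near} if its level exceeds $n$ and $z_j^*$ lies in the arc
$(x-2\ell,x+2\ell)$. For near zeros, $1-|z_j|\le C\ell\,\omega(v,z_j)$. By
\eqref{eq:L2}, their total contribution to $\alpha$ has mean absolute value at
most $C\sigma(v)^{1/2}$ on $\Delta_v$.

For every other zero, $|\zeta-z_j|\ge c\ell$ on $\Delta_v$, and therefore
$|\zeta-z_j|\ge c'|1-\overline vz_j|$ there. Hence the continuous part of
$a_{z_j}$ varies by at most $C\omega(v,z_j)$ on $\Delta_v$. A jump inside
$\Delta_v$ occurs only if $z_j$ has level at most $n$ and lies on the radius
through $v$. These jumps all occur at $x$, and together they give $\alpha$ a
jump of $-N(v)$. The mean oscillation of $\gamma$ on $\Delta_v$ is at most
$C\osc_v\gamma$. Altogether,
\[
  \kappa(v)\le C\bigl(\sigma(v)^{1/2}+\sigma(v)+\osc_v\gamma\bigr).
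\]
The right side is bounded by \textbf{(H1)}. Since
$\sigma(v)\le-\log|\theta(v)\phi(v)|^2$, it tends to $0$ as $|\psi(v)|\to1$ by
\textbf{(H2)}.
\end{proof}

\begin{proposition}[The flow]\label{prop:flow}
There is a locally finite directed graph on the dyadic vertices, with multiple
edges allowed, that has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The hyperbolic lengths of the edges are bounded.
\item The initial points of the edges form a Carleson family, and the supremum
  of $|\psi|$ over this family is less than $1$.
\item At each vertex, the out-degree minus the in-degree equals the
  multiplicity of the zero of $\phi$ minus the multiplicity of the zero of
  $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Stopping arcs.} Every dyadic arc other than $\T$ is $J_+(v)$ for some $v$.
By Lemma~\ref{lem:integer} and Chebyshev's inequality, on at least half of such
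an arc $m$ takes values in an interval of bounded length. So there is
$c_0\in(0,1/2)$ such that on every dyadic arc, including $\T$, the function $m$
takes some single value on a proportion at least $2c_0$ of the arc.

We assign an integer $m_J$ to each dyadic arc $J$, and write $\widehat J$ for the
parent of $J$. Let $m_\T$ be a value taken on a proportion at least $2c_0$ of
$\T$, and call $\T$ a \emph{stopping arc}. If $m=m_{\widehat J}$ on a proportion
at least $c_0$ of $J$, set $m_J=m_{\widehat J}$. Otherwise call $J$ a stopping
arc, and let $m_J$ be a value taken on a proportion at least $2c_0$ of $J$. In
all cases,
\begin{equation}\label{eq:density}
  |\{m=m_J\}\cap J|\ge c_0|J| .
\end{equation}
The maximal stopping arcs $J'$ strictly inside a stopping arc $J$ satisfy
\[
  (1-c_0)\sum|J'|\le|\{m\ne m_J\}\cap J|\le(1-2c_0)|J| .
\]
By iteration, the stopping arcs inside any dyadic arc $J$ have total length at
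most $C|J|$. Let $X_0$ consist of the zeros $z_j$ and of the vertices $v$ for
which $J_+(v)$ or $J_-(v)$ is a stopping arc. Then $X_0$ is a Carleson family.

\emph{Definition of the flow.} From each $v=v(n,x)$ draw a vertical edge to
$v(n+1,x)$ and a horizontal edge to $v(n,x+2^{-n})$. With $J_\pm=J_\pm(v)$, give
these edges the integer weights
\[
  \Gamma_{\mathrm{ver}}(v)=N(v)+m_{J_+}-m_{J_-},\qquad
  \Gamma_{\mathrm{hor}}(v)=m_{\widehat{J_+}}-m_{J_+} .
\]
The horizontal edge entering $v$ has weight $m_{\widehat{J_-}}-m_{J_-}$. So the
net outflow from $v$ along these three edges is
\[
  N(v)+m_{\widehat{J_+}}-m_{\widehat{J_-}} .
\]
If there is a vertex $v'=v(n-1,x)$, we must also subtract
$\Gamma_{\mathrm{ver}}(v')$, which leaves $N(v)-N(v')$. If there is no such
vertex, then $\widehat{J_+}=\widehat{J_-}$ and the net outflow is $N(v)$. In both
cases it equals $\sum_{z_j=v}\eps_j$.

Replace each edge of weight $\Gamma$ by $|\Gamma|$ parallel edges, reversed if
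$\Gamma<0$. This graph satisfies (i) and (iii).

\emph{Size of the weights.} Let $c_v$ attain the infimum that defines
$\kappa(v)$. Let $J$ be $J_+(v)$ or one of its two children. By
\eqref{eq:density}, $m=m_J$ on a proportion at least $c_0/4$ of $\Delta_v$, so
\[
  |m_J+N(v)-c_v|\le4\kappa(v)/c_0 .
\]
In the same way, $|m_{J_-(v)}-c_v|\le4\kappa(v)/c_0$. Therefore
$\Gamma_{\mathrm{ver}}(v)$, and the weights of the horizontal edges lying over
the two children of $J_+(v)$, have modulus at most $8\kappa(v)/c_0$. As $v$
varies, this covers every edge except the two horizontal edges of level $1$.

Hence the weights are bounded. Being integers, the three weights attached to $v$
vanish when $\kappa(v)<c_0/8$. By Lemma~\ref{lem:integer}, there is $r_0<1$ such
that every edge of nonzero weight lies within a bounded hyperbolic distance of a
point where $|\psi|\le r_0$. The Schwarz--Pick lemma gives the second assertion
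of (ii).

\emph{The Carleson condition.} If $\Gamma_{\mathrm{hor}}(v)\ne0$, then $J_+(v)$
is a stopping arc. If $\Gamma_{\mathrm{ver}}(v)\ne0$, then $N(v)\ne0$ or
$m_{J_+}\ne m_{J_-}$. In the last case, some stopping arc contains exactly one
of $J_+$ and $J_-$. That arc has $x$ as an endpoint and has level at most $n$.
So in every case $v$ belongs to the set $X$ of vertices that lie on the radial
segment from a point of $X_0$ to $\T$.

Let $J$ be a dyadic arc of level $n$. A vertex of $X$ of level at least $n$ over
$\overline J$ either lies over an endpoint of $J$, or lies on the segment from a
point of $X_0$ of level greater than $n$ over $J$. The sum of $1-|v|$ over these
vertices is therefore at most
\[
  4|J|+2\sum_{\substack{w\in X_0,\ w^*\in J\\ 1-|w|<|J|}}(1-|w|)\le C|J| .
\]
So $X$, with each point counted once, is a Carleson family. Since the weights
and the edge lengths are bounded, (ii) follows.
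\end{proof}

\begin{theorem}[Cancellation]\label{thm:cancellation}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}} we have
$\psi\theta\approx\psi\phi$.
\end{theorem}

\begin{proof}
Take the graph of Proposition~\ref{prop:flow}. At each vertex, the incoming
edges together with the zeros of $\phi$ are as numerous as the outgoing edges
together with the zeros of $\theta$. Fix a bijection between these two sets at
each vertex. Following the bijections splits the edges and the zeros into
disjoint chains. A chain that contains a zero is of one of three kinds:
\begin{itemize}
\item it runs from a zero of $\phi$ to a zero of $\theta$ along finitely many
  edges, possibly none;
\item it starts at a zero of $\phi$ and is infinite;
\item it is infinite in the backward direction and ends at a zero of $\theta$.
\end{itemize}
We discard all other chains.

Choose $r<1$ so that $|\psi|\le r$ at the initial points of all edges. Let $R$
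be given by Lemma~\ref{lem:selection}(c) for this Carleson family and for
$\eta=\eta(r)$. Cut each chain into consecutive blocks of $R$ edges, starting
from an end at which it has a zero. Fewer than $R$ edges of a chain are left
over. Select one edge in each block so that the initial points of the selected
edges are $\eta(r)$-sparse. Let $b$ be the Blaschke product with these points as
zeros.

Along each chain list, in order, its zero of $\phi$ if it has one, the selected
points, and its zero of $\theta$ if it has one. Consecutive entries are at most
$2R$ edges apart. Sending each entry to the next is thus a bijection from the
zeros of $b\phi$ onto the zeros of $b\theta$, and it moves points by a bounded
hyperbolic distance. By Lemma~\ref{lem:moves}(d), $b\phi\approx b\theta$. By
Lemma~\ref{lem:moves}(c), $\psi\approx b\psi'$ for some inner $\psi'$. Hence
\[
  \psi\theta\approx\psi'b\theta\approx\psi'b\phi\approx\psi\phi . \qedhere
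\]
\end{proof}

\part{Proofs of the main theorems}

\section{The projections of the Toeplitz algebra}\label{sec:proof-proj}

\begin{proposition}\label{prop:normalform}
Every projection $E\in\Toep$ has symbol $0$ or $1$. If its symbol is $0$, then
$E$ is homotopic to $P_b$ for some interpolating Blaschke product $b$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:KT}, $[E]=k[I]$ in $K_0(\Toep)$ for some integer $k$.
Passing to $K_0(L^\infty)$ gives $\varsigma(E)=k$ almost everywhere, so
$k\in\{0,1\}$.

Suppose that $k=0$. Then $E\oplus I_m\sim0\oplus I_m$ for some $m$. Adding the
orthogonal projection $(I-E)\oplus0$ to both sides gives
$I_{m+1}\sim(I-E)\oplus I_m$. So there is an isometry $V\in M_{m+1}(\Toep)$ with
$q(V)=E\oplus0$. By Corollary~\ref{cor:scalar}(a), $V\oplus I$ is joined through
left invertible matrices to $T_{h\theta}\oplus I$ for some $h\theta\in\Inn$.
Comparing cokernels gives $E\oplus0\sim P_\theta\oplus0$. A partial isometry that
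implements this equivalence lies in the upper left corner, so $E\sim P_\theta$
in $\Toep$. By Proposition~\ref{prop:representatives}, $E\sim P_b$ with $b$
interpolating. Lemma~\ref{lem:homotopy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projections}]
Proposition~\ref{prop:normalform}, applied to $E$ or to $I-E$, gives
(i)$\Rightarrow$(ii) and the statement about symbols. Assume (ii). By
Proposition~\ref{prop:G}, $W=\lim W_n$, where each $W_n$ is a finite product of
invertible Toeplitz operators. The projection onto $W_n(bH^2)$ is $I-q(W_nT_b)$,
and it converges to $I-q(WT_b)=I-WP_bW^*$. This proves (iii). Finally, the
projections that occur in (iii) belong to $\Toep$ by \eqref{eq:coker}, so (iii)
implies (i).
\end{proof}

\begin{corollary}[Inner--outer factorization in $\Toep$]\label{cor:factorization}
Every left invertible $X\in\Toep$ can be written as $X=WT_b$, with
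$W\in GL(\Toep)$ and $b$ an interpolating Blaschke product.
\end{corollary}

\begin{proof}
The symbol of $X$ is invertible, so $q(X)$ has symbol $0$. By
Proposition~\ref{prop:normalform}, there is $V\in\Toep$ with $V^*V=P_b$ and
$VV^*=q(X)$. The operator $W=XT_b^*+V$ maps $bH^2$ bijectively onto the range of
$X$. It maps $H^2\ominus bH^2$ bijectively onto the orthogonal complement of that
range. So $W$ is invertible, and $WT_b=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
The second assertion is Proposition~\ref{prop:G}. For the first, let $A\in\Toep$.
After adding a Toeplitz operator of arbitrarily small norm, we may assume that
$f=\varsigma(A)$ is invertible in $L^\infty$. Since
$A^*A-T_{|f|^2}\in\Comm$, Lemma~\ref{lem:unit} gives
$\lim_\psi T_\psi^*A^*AT_\psi=T_{|f|^2}$. So $A$ is bounded below on $\psi H^2$
for some inner $\psi$. Put $X=T_\psi A+P_\psi$. Then
\[
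  \|Xg\|^2=\|Ag\|^2+\|P_\psi g\|^2,\qquad g\in H^2 .
\]
The right side controls $\|P_\psi g\|$ and $\|A(I-P_\psi)g\|$, so $X$ is left
invertible. By Corollary~\ref{cor:factorization},
\[
  A=T_{\overline\psi}X=T_{\overline\psi}\,W\,T_b,\qquad W\in GL(\Toep).
\]
It remains to approximate $W$ by Proposition~\ref{prop:G}.
\end{proof}

Widom and Douglas proved that the spectrum and the essential spectrum of a
Toeplitz operator are connected \cite[Chapter 7]{Douglas}. This fails in $\Toep$,
as the projections $P_\theta$ show. The following part of it survives.

\begin{corollary}[Connectedness]\label{cor:widom}
For every $A\in\Toep$, the essential range of $\varsigma(A)$ lies in a single
connected component of the essential spectrum of $A$.
\end{corollary}

\begin{proof}
The symbol map factors through the image of $\Toep$ in the Calkin algebra, so
the essential range is contained in the essential spectrum. If it met two
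components, then some Riesz idempotent in that image would have a nonconstant
symbol. This idempotent is similar, within the image, to a projection, which has
the same symbol. Projections in the Calkin algebra lift to projections, and the
lift lies in $\Toep$ because $\Toep$ contains the compact operators. This
contradicts Proposition~\ref{prop:normalform}.
\end{proof}

\section{The full classification}\label{sec:proof-class}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Conditions (i) and (ii) are equivalent by Lemma~\ref{lem:homotopy}, and (i)
implies (iii) by Proposition~\ref{prop:necessity}. We use the latter implication
freely below. Assume now that $\theta\equiv\phi$. By
Proposition~\ref{prop:representatives}, we may assume that $\theta$ is a
Carleson--Newman product, with zeros $(z_j)$. If $\theta$ is constant, then so is
$\phi$, since $\phi\prec\theta$. We may therefore assume that $\theta$ is not
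constant.

We first extract a common factor. Since $\theta\prec\phi$, we have
$r=\sup_j|\phi(z_j)|<1$. By Lemma~\ref{lem:selection}(b), $\theta$ has a divisor
$\psi$ with $\eta(r)$-sparse zeros such that $r'=\sup_j|\psi(z_j)|<1$. In
particular, $\psi$ is not constant. By Lemma~\ref{lem:moves}(c), there are inner
functions $\theta_1$ and $\phi_1$ with
\begin{equation}\label{eq:common}
  \theta\approx\psi\theta_1,\qquad\phi\approx\psi\phi_1 .
\end{equation}
By Proposition~\ref{prop:representatives} and Lemma~\ref{lem:moves}(a), we may
take $\theta_1$ and $\phi_1$ to be Carleson--Newman products with zeros at dyadic
vertices.

Next we show that $\theta\prec\psi$. By Lemma~\ref{lem:selection}(a),
$\theta=b_1\cdots b_L$, where each $b_i$ has $\eta(r')$-sparse zeros. By
Lemma~\ref{lem:moves}(c), $\psi\approx b_i\psi_i$ for some inner $\psi_i$. Hence
$b_i\psi_i\prec\psi$, and so $b_i\prec\psi$. Taking the product over $i$ gives
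$\theta\prec\psi$.

By \eqref{eq:common}, $\psi\theta_1\equiv\theta\equiv\phi\equiv\psi\phi_1$. So
$\phi_1=e^{i\gamma}\theta_1$ with $\gamma\in\BMO_\R$, and $\osc_z\gamma\to0$ as
$|\psi(z)\theta_1(z)|\to1$. Now let $|\psi(z)|\to1$. Then $|\theta(z)|\to1$, and
therefore $|\psi(z)\theta_1(z)|\to1$ and $|\psi(z)\phi_1(z)|\to1$. Thus
$\theta_1,\phi_1,\psi$ satisfy \textbf{(H1)} and \textbf{(H2)}.
Theorem~\ref{thm:cancellation} gives $\psi\theta_1\approx\psi\phi_1$, and
\eqref{eq:common} gives $\theta\approx\phi$.
\end{proof}

\begin{remark}[Two examples]
Let $S_a(z)=\exp\bigl(-a\frac{1+z}{1-z}\bigr)$, $a>0$. The projections $P_{S_a}$
are pairwise inequivalent in $\Toep$, although all of them have infinite rank and
infinite corank. Indeed, $|S_a(z)|\to1$ as $z$ approaches $\T\setminus\{1\}$.
So if $\gamma$ is as in Theorem~\ref{thm:classification} for $\theta=S_a$ and
$\phi=S_{a'}$, then $\gamma(e^{it})-(a-a')\cot(t/2)$ is $2\pi\Z$-valued and
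locally of vanishing mean oscillation on $(0,2\pi)$. Such a function is constant
\cite{BN}, and then $\gamma$ is integrable only if $a=a'$.

On the other hand, let $b$ have the zeros $1-2^{-n}$, $n\ge1$. Then
$b\approx zb$ by Lemma~\ref{lem:moves}(d). So $P_{zb}$ is equivalent in $\Toep$
to a proper subprojection of itself.
\end{remark}

\section{Concluding remarks}

The Toeplitz algebra is nonseparable and far from commutative, yet its
projections and the components of its invertible group are governed by scalar
function theory. Inner functions account for the projections, and invertible
outer functions account for the components.

Some questions remain. Our approximation by products gives no bound on the number
of factors, and we do not know whether a fixed number suffices in
Theorem~\ref{thm:products}. The deformation theorem depends on Nehari's theorem,
so the $K$-groups of the full Toeplitz algebras of the ball and the polydisc call
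for a different method. It would also be interesting to classify the projections
of the algebra generated by all Toeplitz and Hankel operators, which was
introduced in \cite{BH}.

\end{document}
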